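\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}

\title{Vector Painlev\'e systems and dressing chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler and Sokolov identified the dressing chain of odd period with a nonautonomous vector Garnier system and asked whether such a system exists for even period. The required system is constructed here and the equivalence is proved. The correspondence is then extended to third-order operators. For a generic skew-symmetric matrix parameter, the self-similar reductions of both vector mKdV equations and of the vector KdV equation are shown to be equivalent to open dressing chains, which are explicit polynomial Hamiltonian systems of coupled Painlev\'e II equations. B\"acklund transformations are obtained for all these systems. The remaining unidentified isotropic mKdV reduction is recognized as a reduction of a Drinfeld--Sokolov system.
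\end{abstract}

\section{Introduction}

Schr\"odinger operators which return to themselves after $N$ Darboux transformations, up to a shift of the spectrum, are described by the Veselov--Shabat dressing chain \cite{VS}
\begin{equation}\label{chain}
 f'_j+f'_{j+1}=f^2_j-f^2_{j+1}+\gamma_j-\gamma_{j+1},\qquad f_{j+N}=f_j,\quad \gamma_{j+N}=\gamma_j+2.
\end{equation}
It gives the Painlev\'e equations P$_4$ and P$_5$ for $N=3$ and $N=4$, and the Noumi--Yamada systems in general \cite{VS,Adler,NY,Takasaki}. Adler and Sokolov \cite{AS} obtained several vector analogs of the Painlev\'e equations as similarity reductions of integrable PDEs. One of them, which comes from the Manakov system, reads
\begin{equation}\label{lin}
 \psi''=(q-1-A)\psi,\qquad \varphi''=(q+1-A^T)\varphi,\qquad \psi,\varphi\in{\mathbb C}^n,
\end{equation}
with $q=x^2-2(\psi,\varphi)$. They proved that, for diagonal $A$ with distinct entries, it is equivalent to (\ref{chain}) with $N=2n+1$. The existence of a similar system for even $N$ was posed as an open question, with the suggestion that $q$ may contain a term $x^{-2}$.

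The same paper contains the self-similar reductions of two vector mKdV equations,
\begin{equation}\label{P2}
 \bu'''=(3p+z)\bu'+3(1-\mu)p'\bu+\bu+A\bu,\qquad p=(\bu,\bu),\qquad \mu=\tfrac12\ \text{ or }\ \mu=1,
\end{equation}
and of the vector KdV equation,
\begin{equation}\label{KdV}
 u'''=(3u+z)u'+2u-3(\bv,\bv'),\qquad \bv'''=(3u+z)\bv'+(3u'+2)\bv+A\bv.
\end{equation}
Here $\bu,\bv\in{\mathbb C}^n$, $u$ is a scalar and $A^T=-A$. Isomonodromic Lax pairs were given for these systems, but their order was not reduced for generic $A$. The construction of B\"acklund transformations was left as another open problem.

Our aim is to show that the link with dressing chains extends to all the cases in the following table. Its first line is the result of \cite{AS}.
\begin{center}
\begin{tabular}{l|ccl}
 reduction of & order & reduced order & dressing chain\\
\hline
 Manakov system & $4n$ & $2n$ & second-order operators, period $2n+1$\\
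 Yajima--Oikawa system & $4n$ & $2n$ & second-order operators, period $2n+2$\\
 both vector mKdV equations & $3n$ & $2n$ & third-order operators, $n$ steps\\
 vector KdV equation & $3n+3$ & $2n+2$ & third-order operators, $n+1$ steps
\end{tabular}
\end{center}
In more detail, the results are as follows.

1) The chain (\ref{chain}) with $N=2n+2$ is equivalent to equations (\ref{lin}) with the potential
\begin{equation}\label{q}
 q=\frac{x^2}{4}-\frac{2(\psi,\varphi)}{x}+\frac{\kappa+(\psi,\varphi')-(\psi',\varphi)}{x^2},\qquad \kappa=\operatorname{const}.
\end{equation}
This answers the question from \cite{AS}.

2) For generic values of the parameters and first integrals, equation (\ref{P2}) is equivalent to the Hamiltonian system
\begin{equation}\label{C}
 f''_j=(z+3p-f^2_j)f_j-3f_j\sum_{i=1}^{j-1}f'_i+3\sum_{i=j+1}^n(-1)^{i-j}f_if'_i+(-1)^{j-1}\gamma_j,\qquad j=1,\dots,n,
\end{equation}
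where $2\mu p=f^2_1-f^2_2+f_3^2-\dotsb$. System (\ref{KdV}) requires one more equation.

3) All these systems have B\"acklund transformations which shift each of the parameters $\gamma_j$ separately.

The tools come from the theory of constrained KP hierarchies. Lax operators $D+\varphi^T\pd^{-1}\psi$ and their factorizations are well known there \cite{OS,Cheng,Dickey}, as are their B and C type reductions \cite{LW,Loris}. Symmetric factorizations of skew-adjoint operators are the Miura maps of Drinfeld and Sokolov \cite{DS}, and the polynomial prototype of our Lemma \ref{l:fact} is due to Veselov and Shabat \cite{VS}. Self-similar solutions of multi-boson constrained KP hierarchies were related to the odd chain by Aratyn, Gomes and Zimerman, who reached the even chain by Dirac reduction \cite{AGZ1,AGZ2}. Tsuda derived the even chain from the UC hierarchy \cite{Tsuda}. Equation P$_5$ was obtained from the scalar modified Yajima--Oikawa system in \cite{KIK}, which is the closest precursor of the case $n=1$ of (\ref{q}). Two-parameter coupled P$_2$ systems of fourth order were found by Sasano \cite{Sasano}; we have not compared them with (\ref{C}) for $n=2$.

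\paragraph{Outline of the article.} Section \ref{s:fact} contains the factorization lemma used throughout. It is applied to the even chain in Section \ref{s:even} and to systems (\ref{P2}), (\ref{KdV}) in Section \ref{s:third}. B\"acklund transformations are constructed in Section \ref{s:BT}. Section \ref{s:A0} settles a question from \cite{AS} about the case $A=0$. All considerations are local: functions are analytic in a disc, which is replaced by a smaller one when necessary. The scalar product is bilinear and $*$ denotes the formal adjoint.

\section{Factorization of intertwining operators}\label{s:fact}

The integral part of a pseudodifferential operator is denoted by the subscript $-$. For a differential operator $B$ we have the standard identities
\begin{equation}\label{neg}
 (B\varphi\pd^{-1}\psi)_-=B(\varphi)\pd^{-1}\psi,\qquad (\varphi\pd^{-1}\psi B)_-=\varphi\pd^{-1}B^*(\psi).
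\end{equation}
Let $H$ be an operator of the form $-\pd^2+q$ or $\pd^3+r\pd+s$, let $M$ be its order and $E_\lambda=\ker(H-\lambda)$. If $H^*\psi=\alpha\psi$, then the Lagrange identity gives $\psi(H-\alpha)=\pd\, C_\psi$, with a differential operator $C_\psi$ of order $M-1$. Hence
\begin{equation}\label{pole}
 \varphi\pd^{-1}\psi=\varphi\, C_\psi(H-\alpha)^{-1}.
\end{equation}
The operator $C_\psi$ takes constant values on $E_\alpha$, and $\psi\mapsto C_\psi$ identifies $\ker(H^*-\alpha)$ with the space dual to $E_\alpha$.

Suppose that $Lm(H)$ is a differential operator for some polynomial $m\ne0$. Then $L$ acts on $\chi\in E_\lambda$ by the rule $L\chi=(Lm(H))(\chi)/m(\lambda)$. The result is a combination of $\chi,\dots,\chi^{(M-1)}$ with coefficients rational in $\lambda$. These coefficients determine $L$, and they are polynomials if and only if $L$ is differential.

We call such $L$ an \emph{intertwiner} from $H$ to $\widehat H$ if it is monic and $\widehat HL=LH$, where $\widehat H$ has the same form as $H$. Let $F(\lambda)$ be the matrix of the map $L:E_\lambda\to\widehat E_\lambda$ in the coordinates $\chi,\dots,\chi^{(M-1)}$. The product of intertwiners corresponds to the product of matrices, and
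\begin{equation}\label{FQ}
 F'=\widehat QF-FQ,
\end{equation}
where $Q$ and $\widehat Q$ are the companion matrices of $H-\lambda$ and $\widehat H-\lambda$. They are traceless, so $\det F$ depends only on $\lambda$.

A function $0\ne\chi\in E_\gamma$ defines the Darboux transformation
\[
 T=\pd-\chi'/\chi,\qquad H-\gamma=ST,\qquad H_+-\gamma=TS.
\]
Its matrix $F_T$ is polynomial, and direct calculation gives $\det F_T=\lambda-\gamma$. At $\lambda=\gamma$, its kernel is spanned by $\chi$. Its image is $\ker S$, which is the kernel of the linear form $C_{1/\chi}=\chi^{-1}S$ on $\ker(H_+-\gamma)$. We call $T$ a \emph{forward step} and $T^{-1}=S(H_+-\gamma)^{-1}$ a \emph{backward step}, with parameter $\gamma$. A \emph{chain} is a sequence of steps
\[
 T_j=(\pd-\ep_jf_j)^{\ep_j},\qquad H_jT_j=T_jH_{j-1},\qquad \ep_j=\pm1,
\]
with parameters $\gamma_j$. Any differential intertwiner is a product of forward steps. Indeed, its kernel is $H$-invariant, so it contains an eigenfunction and a right factor $T$ splits off.

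We will deal with intertwiners of order $k$ of the form
\begin{equation}\label{L}
 L=D+\sum_{i=1}^n\varphi_i\pd^{-1}\psi_i,\qquad H^*\psi_i=\alpha_i\psi_i,\qquad \widehat H\varphi_i=\alpha_i\varphi_i,
\end{equation}
where $D$ is differential and the $\alpha_i$ are distinct. Put $a(\lambda)=\prod(\lambda-\alpha_i)$. By (\ref{pole}), $F$ has at most simple poles at $\alpha_i$, with residues $\varphi_iC_{\psi_i}$ of rank at most one. Thus $L$ determines the individual terms of the sum, and
\[
 \det F=b(\lambda)/a(\lambda)
\]
with a polynomial $b$. This polynomial is monic of degree $n+k$, since $La(H)$ is, up to sign, a product of $Mn+k$ forward steps. We say that $L$ is \emph{nonresonant} if $ab$ has no multiple zeros.

\begin{lemma}\label{l:fact}
i) Let $L$ be nonresonant and let $\gamma_1,\dots,\gamma_N$ be the zeros of $ab$ in any order. Put $\ep_j=1$ for the zeros of $b$ and $\ep_j=-1$ for the zeros of $a$. Then there is a unique chain from $H$ to $\widehat H$ with these parameters and signs such that $L=T_N\cdots T_1$. The functions $f_j$ are rational in the parameters, the coefficients of $H$ and $F$, and their derivatives.

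ii) For any chain with distinct parameters, $T_N\cdots T_1$ is a nonresonant intertwiner (\ref{L}) with $b/a=\prod(\lambda-\gamma_j)^{\ep_j}$.
\end{lemma}

\begin{proof}
Call $F$ \emph{simple} if its poles are simple, have residues of rank one and are also poles of $\det F$, and if the zeros of $\det F$ are simple. The matrix of a nonresonant intertwiner is simple.

Conversely, let $F$ be simple. By (\ref{FQ}), its residue at a pole $\alpha$ is a linear map $E_\alpha\to\widehat E_\alpha$. It has rank one, so it equals $\varphi C_\psi$ with $\widehat H\varphi=\alpha\varphi$, $H^*\psi=\alpha\psi$. Subtracting from $L$ the operators (\ref{pole}) for all poles leaves a differential operator. Hence $L$ has the form (\ref{L}) and is nonresonant. This proves ii), since the product of the matrices of steps with distinct parameters is simple.

To prove i), write $L=L_1T_1$. In any factorization of the required kind, the matrix of $L_1$ is regular at $\gamma_1$. We show that exactly one step $T_1$ has this property.

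If $\ep_1=1$, then the kernel of $F(\gamma_1)$ is spanned by a single function $\chi\in E_{\gamma_1}$. The residue of $F_{T_1}^{-1}$ has the image $\ker F_{T_1}(\gamma_1)$. Therefore $FF_{T_1}^{-1}$ is regular at $\gamma_1$ if and only if $f_1=\chi'/\chi$.

If $\ep_1=-1$, then the residue of $F$ at $\gamma_1$ is $\varphi C_\psi$. The product $FF_{\pd+f_1}$ is regular at $\gamma_1$ if and only if $C_\psi$ vanishes on the image of $F_{\pd+f_1}(\gamma_1)$. By the above description of this image, this means that $f_1=\psi'/\psi$. Such a step exists because $H^*\psi=\gamma_1\psi$ implies that $\pd+f_1$ is a left factor of $H-\gamma_1$.

In both cases $f_1$ is a ratio of cofactors of $F(\gamma_1)$ or of entries of the residue. The matrix of $L_1$ is again simple, with the zero or pole $\gamma_1$ removed. After $N$ steps we are left with a differential intertwiner whose matrix has constant determinant. It contains no forward steps and so equals $1$.
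\end{proof}

\section{Garnier type system and the dressing chain of even period}\label{s:even}

For Schr\"odinger operators, steps of both signs are described by the same formulas
\[
 H_{j-1}=-\pd^2+f'_j+f^2_j+\gamma_j,\qquad H_j=-\pd^2-f'_j+f^2_j+\gamma_j,
\]
because $(\pd+f_j)^{-1}=-(\pd-f_j)(H_{j-1}-\gamma_j)^{-1}$. Hence a chain with $H_N=H_0+2$ is a solution of (\ref{chain}), whatever the signs are. Summing equations (\ref{chain}) and shifting $x$, we may assume that
\begin{equation}\label{sum}
 f_1+\dots+f_N=-x.
\end{equation}
For a solution of (\ref{lin}), (\ref{q}) with an arbitrary matrix $A$, let $a=\det(\lambda-A)$, $R=(\lambda-A)^{-1}$ and
\begin{equation}\label{F}
 F=\begin{pmatrix}
  \frac12(x^2-1)-\lambda+\varphi^TR\psi' & x-\varphi^TR\psi\\[1mm]
  x(q-\lambda)+(\psi,\varphi)+(\varphi')^TR\psi' & \frac12(x^2+1)-\lambda-(\varphi')^TR\psi
 \end{pmatrix}.
\end{equation}

\begin{theorem}\label{t:even}
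Let $N=2n+2$.

i) The function $b=a\det F$ is a polynomial $(\lambda-\beta_1)\cdots(\lambda-\beta_{n+2})$ with constant coefficients. Its zeros and the eigenvalues $\alpha_i$ of $A$ satisfy
\begin{equation}\label{ab}
 \sum\beta_j=\sum\alpha_i,\qquad \sum\beta^2_j=\sum\alpha^2_i+2\kappa+\tfrac12.
\end{equation}

ii) Every solution of (\ref{lin}), (\ref{q}) gives a solution of (\ref{chain}), (\ref{sum}) such that $\prod(\lambda-\gamma_j)=ab$ and
\begin{equation}\label{FF}
 q=f'_1+f^2_1+\gamma_1+1,\qquad F=\frac{(-1)^n}{a}F_N\cdots F_1,\qquad
 F_j=\begin{pmatrix}-f_j&1\\ f^2_j+\gamma_j-\lambda&-f_j\end{pmatrix}.
\end{equation}
Every solution of (\ref{chain}), (\ref{sum}) arises in this way, after a common constant is added to all $\gamma_j$.

iii) Let the $\gamma_j$ be distinct. Divide them in any way into $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_{n+2}$, satisfy (\ref{ab}) by a common shift and the choice of $\kappa$, and put $A=\operatorname{diag}(\alpha_i)$. Then (\ref{FF}) is a bijection between the solutions of (\ref{chain}), (\ref{sum}) and the solutions of (\ref{lin}), (\ref{q}) with the given $b$, taken modulo the scalings $\psi_i\mapsto t_i\psi_i$, $\varphi_i\mapsto\varphi_i/t_i$.
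\end{theorem}

\begin{proof}
Put $H=-\pd^2+q-1$ and $\widehat H=H+2$, so that (\ref{lin}) reads $H\psi=A\psi$, $\widehat H\varphi=A^T\varphi$. Denote $y=(\psi,\varphi)$ and $w=(\psi,\varphi')-(\psi',\varphi)$; then $w'=2y$. For $L=D+\varphi^T\pd^{-1}\psi$, the integral part of $\widehat HL-LH$ vanishes by (\ref{neg}), and
\begin{equation}\label{HL}
 \widehat HL-LH=[H,D]+2D-2y'.
\end{equation}
If $D=\pd^2+x\pd+e-q$, then the right-hand side is
\[
 2(x-e')\pd+2e-e''-xq'-2q-2y'.
\]
It vanishes if and only if, for some constant $e_0$,
\begin{equation}\label{e0}
 e=\tfrac12(x^2+1)+e_0,\qquad xq'+2q+2y'=x^2+2e_0.
\end{equation}
For $e_0=0$, the last equation is $(x^2q+2xy-w)'=x^3$, which is equivalent to (\ref{q}). Thus our system means that
\[
 L=\pd^2+x\pd+\tfrac12(x^2+1)-q+\varphi^T\pd^{-1}\psi
\]
is an intertwiner from $H$ to $H+2$. On $E_\lambda$ we have $\pd^{-1}(\psi\chi)=R(\psi'\chi-\psi\chi')$, and this shows that the matrix of $L$ is (\ref{F}).

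i) By the Schur complement formula, $a\det F$ is the determinant of a polynomial matrix of size $n+2$. It is independent of $x$ by (\ref{FQ}). For large $\lambda$,
\[
 F_{11}F_{22}=(\lambda-\tfrac12x^2)^2-\tfrac14+w+O(\lambda^{-1}),\qquad
 F_{12}F_{21}=-x^2\lambda+x^2q+2xy+O(\lambda^{-1}).
\]
Hence $b/a=\lambda^2-\kappa-\frac14+O(\lambda^{-1})$, which gives (\ref{ab}). For general $e_0$, the matrix $F$ is replaced by $F+e_0I_2$, and then $\sum\beta_j-\sum\alpha_i=2e_0$.

ii) By (\ref{neg}) and the Cayley--Hamilton theorem, $(-1)^nLa(H)$ is a differential intertwiner of order $N$. Its factorization into forward steps gives (\ref{FF}) and $\prod(\lambda-\gamma_j)=ab$. The coefficient of $\pd^{N-1}$ gives (\ref{sum}).

Conversely, given a chain, regard its first $n$ steps as backward ones. The product of all steps is then $L=P_2P_1^{-1}$, where $P_1=(\pd+f_1)\cdots(\pd+f_n)$ and $P_2$ is differential. By variation of constants, $P_1^{-1}=\eta^T\pd^{-1}\psi$, where the components of $\eta$ and $\psi$ are bases of $\ker P_1$ and $\ker P_1^*$. The operator $H$ acts on $\ker P_1^*$ with the eigenvalues $\gamma_1,\dots,\gamma_n$; let $H\psi=A\psi$. The relation $H_nP_1^{-1}=P_1^{-1}H$ and (\ref{neg}) give $H_n\eta=A^T\eta$. Therefore $L=D+\varphi^T\pd^{-1}\psi$, where $\varphi=P_2(\eta)$ satisfies $\widehat H\varphi=A^T\varphi$. By (\ref{sum}), $D=\pd^2+x\pd+\dotsb$, so (\ref{e0}) holds. Adding a constant to all $\gamma_j$ adds it to $q$, $A$ and $e_0$, and we can make $e_0=0$.

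iii) Assign $\ep_j=-1$ to the $\alpha_i$ and $\ep_j=1$ to the $\beta_j$. Lemma \ref{l:fact} gives a bijection between the solutions of (\ref{chain}), (\ref{sum}) and the pairs $(H,L)$, where $L$ is an intertwiner (\ref{L}) from $H$ to $H+2$ with the given $a$, $b$ and with $D=\pd^2+x\pd+\dotsb$. Relations (\ref{ab}) force $e_0=0$ and fix the integration constant $\kappa$. Finally, $L$ determines the nonzero operators $\varphi_i\pd^{-1}\psi_i$, and hence $\psi_i$ and $\varphi_i$ up to the scalings.
\end{proof}

In iii), the substitutions are explicit in both directions. The $f_j$ are found successively, starting from $f_1=-F_{11}/F_{12}$ at $\lambda=\gamma_1$ if $\gamma_1$ is a zero of $b$, and from $f_1=\psi'_i/\psi_i$ if $\gamma_1=\alpha_i$. The residues of (\ref{FF}) express $\psi_i\varphi_i$, $\psi'_i\varphi_i$ and $\psi_i\varphi'_i$ as polynomials in the $f_j$. For $n=1$ the chain has period 4, so (\ref{lin}), (\ref{q}) is a vector generalization of P$_5$.

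\begin{remark}
The choice $D=\pd+x$ in (\ref{HL}) leads to $q=x^2-2(\psi,\varphi)$ and reproduces the result of \cite{AS}. The choice $D=1$, with $\psi,\varphi\in{\mathbb C}^{n+1}$, leads to equations (\ref{lin}) with
\[
 (\psi,\varphi)=x,\qquad xq=(A\psi,\varphi)-(\psi',\varphi').
\]
This is a nonautonomous Neumann system. By the argument in iii), it is another vector form of the chain with $N=2n+2$ and distinct parameters.
\end{remark}

\begin{remark}
System (\ref{lin}), (\ref{q}) is itself a similarity reduction. The vector version of the Yajima--Oikawa system \cite{YO}
\[
 \bu_t=\bu_{XX}+\rho\bu,\qquad -\bv_t=\bv_{XX}+\rho\bv,\qquad \rho_t+(\bu,\bv)_X=0
\]
turns into (\ref{lin}) and the equation $xq'+2q+2y'=x^2$ under the substitution
\[
 X=\sqrt{2t}\,x,\quad \bu=\frac{e^{-x^2/4}}{\sqrt2}\,t^{-3/4-A/2}\psi,\quad
 \bv=e^{x^2/4}\,t^{-3/4+A^T/2}\varphi,\quad \rho=\frac{x^2-4q}{8t}.
\]
\end{remark}

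\section{Vector mKdV and KdV reductions and the third-order chain}\label{s:third}

Now the independent variable is $z$. For $H=\pd^3+r\pd+s$, denote $H^\dagger=-H^*=\pd^3+r\pd+r'-s$. We associate with systems (\ref{P2}) and (\ref{KdV}) the operator $L=D-\bv^T\pd^{-1}\bv$, of order $k=1$ and $k=3$ respectively, where
\begin{align}
 \text{for (\ref{P2}):}\quad & H=\pd^3-(3p+z)\pd-3\mu p', && D=\pd,\quad \bv=\sqrt{2\mu}\,\bu,\label{H1}\\
 \text{for (\ref{KdV}):}\quad & H=\pd^3-(3u+z)\pd+1, && D=\pd^3-2u\pd-u'.\label{H3}
\end{align}
In both cases $L^*=-L$.

\begin{proposition}\label{p:lax}
Each of the systems (\ref{P2}), (\ref{KdV}) is equivalent to the relations
\[
 H^\dagger\bv=A\bv,\qquad H^\dagger L=LH.
\]
\end{proposition}

\begin{proof}
The first relation is the vector equation of the system. If it holds, then the integral part of $H^\dagger L-LH$ vanishes by (\ref{neg}) and $A^T=-A$. What remains is
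\[
 H^\dagger L-LH=H^\dagger D-DH-2K\pd-K',\qquad K=3(\bv,\bv').
\]
Multiplying out, we find $H^\dagger D-DH=2W\pd+W'$, where $W=3\mu p'$ for (\ref{H1}) and $W=-u'''+(3u+z)u'+2u$ for (\ref{H3}). The condition $W=K$ is an identity in the first case and is the scalar equation (\ref{KdV}) in the second.
\end{proof}

From now on, let $A$ have simple eigenvalues $\alpha$. In a suitable eigenbasis,
\[
 \bv^T\pd^{-1}\bv=\sum_\alpha v_\alpha\pd^{-1}v_{-\alpha},\qquad H^\dagger v_\alpha=\alpha v_\alpha,\qquad H^*v_{-\alpha}=\alpha v_{-\alpha},
\]
so $L$ has the form (\ref{L}). We obtain the Lax representation (\ref{FQ}) in $3\times3$ matrices for every $n$, and the coefficients of $b$ are polynomial first integrals. A solution is called nonresonant if $L$ is. Let $G_A$ be the group of orthogonal matrices commuting with $A$. It acts by $v_\alpha\mapsto t_\alpha v_\alpha$ with $t_\alpha t_{-\alpha}=1$. Denote
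\[
 \ep_j=(-1)^{j-1}\quad(j=1,\dots,n),\qquad \Phi=\sum_{j=1}^n\ep_jf^2_j.
\]

\begin{theorem}\label{t:third}
For every nonresonant solution of (\ref{P2}) or (\ref{KdV}),
\begin{equation}\label{abg}
 ab=\lambda\prod_j(\lambda^2-\gamma^2_j),
\end{equation}
where $j=1,\dots,n$ for (\ref{P2}) and $j=0,\dots,n$ for (\ref{KdV}). The numbering can be chosen so that the nonzero eigenvalues of $A$ are $\pm\gamma_2,\pm\gamma_4,\dotsc$. Fix any $\gamma_j$ of this kind such that $0$ and all $\pm\gamma_j$ are distinct.

i) The solutions of (\ref{P2}) satisfying (\ref{abg}), taken modulo $G_A$, are in bijection with the solutions of system (\ref{C}) with $2\mu p=\Phi$. Under this bijection $p=(\bu,\bu)$.

ii) The solutions of (\ref{KdV}) satisfying (\ref{abg}), taken modulo $G_A$, are in bijection with the solutions of system (\ref{C}) with $2p=f^2_0+\Phi$, supplemented by the equation
\begin{equation}\label{f0}
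 f''_0=(z+3p-f^2_0)f_0+\gamma_0-1.
\end{equation}
Under this bijection $u=f'_0+p$.
\end{theorem}

\begin{proof}
\emph{Symmetric factorization.} For a step $T=(\pd-\ep f)^\ep$ from $H$ to $H_+$ with parameter $\gamma$, put $\bar T=-T^*=(\pd+\ep f)^\ep$. This is a step of the same sign from $H^\dagger_+$ to $H^\dagger$, with parameter $-\gamma$.

Take any factorization $L=T_N\cdots T_1$ given by Lemma \ref{l:fact}. Since $N=2n+k$ is odd and $L^*=-L$, we also have $L=\bar T_1\cdots\bar T_N$. Comparison of determinants shows that the zeros and the poles of $b/a$ are symmetric under $\lambda\mapsto-\lambda$. This proves (\ref{abg}). The point $0$ is a zero of $b$ for even $n$ and a zero of $a$ for odd $n$.

Now order the zeros as $(\gamma_0,)\,\gamma_1,\dots,\gamma_n,0,-\gamma_n,\dots,-\gamma_1\,(,-\gamma_0)$, where the terms in parentheses refer to (\ref{KdV}). Then $T_j$ has the sign $\ep_j$, and $T_0$ is a forward step. The factorization and its adjoint have the same parameters and signs, so they coincide by uniqueness. In particular, the middle step has $f=0$. Thus
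\begin{equation}\label{pal}
 L=(\bar T_0)\,\bar T_1\cdots\bar T_n\,\pd^{(-1)^n}\,T_n\cdots T_1\,(T_0).
\end{equation}
The middle step with parameter $0$ exists if and only if $H_n(1)=0$ for even $n$, or $H^*_n(1)=0$ for odd $n$. In either case it interchanges the factors $\pd$ and $\pd^2+r_n$ of $H_n$ and leads to $H^\dagger_n$.

\emph{Equations of the chain.} Equating coefficients in $H_+T=TH$ gives $r_+=r+3f'$ for both signs, and
\begin{equation}\label{step}
\begin{aligned}
 \ep=1:&\quad s_+=s+r'_++3ff', & \gamma&=f''+3ff'+f^3+rf+s,\\
 \ep=-1:&\quad s_+=s-r'-3ff', & \gamma&=-f''-f^3-rf+s_+.
\end{aligned}
\end{equation}
Put $\sigma_j=s_0+3\sum_{i=1}^j\ep_if_if'_i$. Since the signs alternate, induction gives $s_j=\sigma_j$ for even $j$ and $s_j=r'_j+\sigma_j$ for odd $j$. Therefore the equations of the steps $1,\dots,n$ and the condition for the middle step take the form
\begin{equation}\label{sig}
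 \ep_j(f''_j+f^3_j+r_{j-1}f_j)+\sigma_j=\gamma_j,\qquad r_{j-1}=r_0+3\sum_{i=1}^{j-1}f'_i,\qquad \sigma_n=0.
\end{equation}
The last condition means that $s_0=-\frac32\Phi'$, and then $\sigma_j=-3\sum_{i>j}\ep_if_if'_i$.

It remains to find $r_0$. Write a skew-adjoint operator of order $k$ as $L=\pd^k+\ell\pd^{k-2}+\dotsb$. If $L=\bar TL_1T$ and $\ell_1$ is the corresponding coefficient of $L_1$, then
\begin{equation}\label{ell}
 \ell=\ell_1-\ep f^2-(k-\ep)f'.
\end{equation}
When the factors in (\ref{pal}) are removed from the outside, we have $k=\ep_j$ at each step $j\ge1$.

For (\ref{P2}), this gives $2\mu p=-\ell=\Phi$. Here $H_0=H$, so $r_0=-z-3p$ and (\ref{sig}) becomes (\ref{C}).

For (\ref{KdV}), it gives $2u=-\ell=\Phi+f^2_0+2f'_0$, that is, $u=f'_0+p$. Then $r_0=-3u-z+3f'_0=-z-3p$, and we get (\ref{C}) again. The equation (\ref{step}) for the step $T_0$ is (\ref{f0}).

\emph{The converse.} Given a solution of the system in i) or ii), define $p$ and $u$ as in the statement and $H$ by (\ref{H1}) or (\ref{H3}). In the first case $s_0=-3\mu p'=-\frac32\Phi'$. In the second case $T_0$ is a step by (\ref{f0}), and $s_0=1+r'_0+3f_0f'_0=-\frac32\Phi'$. Hence (\ref{sig}) holds, and (\ref{pal}) is a chain from $H$ to $H^\dagger$ with distinct parameters. By Lemma \ref{l:fact},
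\[
 L=D+\sum_\alpha\varphi_\alpha\pd^{-1}\psi_\alpha,\qquad H^\dagger\varphi_\alpha=\alpha\varphi_\alpha,\qquad H^\dagger\psi_\alpha=-\alpha\psi_\alpha.
\]
Since $L^*=-L$ and the terms of the sum are unique, $D^*=-D$ and $\varphi_\alpha\pd^{-1}\psi_\alpha=\psi_{-\alpha}\pd^{-1}\varphi_{-\alpha}$. It follows that $\psi_\alpha=c_\alpha\varphi_{-\alpha}$ with constants $c_\alpha=c_{-\alpha}\ne0$. Rescaling the $\varphi_\alpha$, we obtain $L=D-\bv^T\pd^{-1}\bv$ with $H^\dagger\bv=A\bv$, where $\bv$ is unique up to $G_A$.

By (\ref{ell}), we have $D=\pd$ and $(\bv,\bv)=2\mu p$ in the first case, and $D=\pd^3-2u\pd-u'$ in the second. Proposition \ref{p:lax} now gives a solution of the vector system. The two constructions are mutually inverse by the uniqueness in Lemma \ref{l:fact}.
\end{proof}

Resonance is the vanishing of the discriminant of $ab$, which is a polynomial in the initial data. The theorem shows that this polynomial is not identically zero, so the generic solution is covered.

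\begin{proposition}
System (\ref{C}) with $2\mu p=\Phi$ is Hamiltonian in the canonical variables $f_j,\pi_j$, with
\[
 {\cal H}=\sum_{j=1}^n\biggl(\frac{\ep_j}{2}\Bigl(\pi_j+\frac32\sum_{i>j}\ep_if^2_i\Bigr)^2+\frac{\ep_j}{4}f^4_j-\gamma_jf_j\biggr)-\mu\Bigl(zp+\frac32p^2\Bigr).
\]
For system (\ref{C}), (\ref{f0}), one sets $\mu=1$, $2p=f^2_0+\Phi$ and adds $\frac12\pi^2_0+\frac14f^4_0-(\gamma_0-1)f_0$.
\end{proposition}

\begin{proof}
For $j\ge1$, Hamilton's equations are
\[
 \ep_jf'_j=\pi_j+\frac32\sum_{i>j}\ep_if^2_i,\qquad
 \pi'_j=\ep_jf_j\Bigl(z+3p-f^2_j-3\sum_{i=1}^{j-1}f'_i\Bigr)+\gamma_j.
\]
Eliminating $\pi_j$ gives (\ref{C}). The pair $f_0,\pi_0$ gives (\ref{f0}).
\end{proof}

\begin{example}
For $n=1$, system (\ref{C}) is the equation P$_2$, up to scaling. For $n=2$ it reads
\[
 f''_1=(z+3p-f^2_1)f_1-3f_2f'_2+\gamma_1,\qquad
 f''_2=(z+3p-f^2_2)f_2-3f_2f'_1-\gamma_2,
\]
where $2\mu p=f^2_1-f^2_2$. Choose coordinates in which $(\bu,\bu)=u_+u_-$ and $A$ multiplies $u_\pm$ by $\mp\gamma_2$. Then the corresponding solution of (\ref{P2}) is
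\[
 u_\pm=\frac{f_1\pm f_2}{\sqrt{2\mu}}\exp\Bigl(\pm\int f_2\,dz\Bigr).
\]
\end{example}

\section{B\"acklund transformations}\label{s:BT}

The chain (\ref{chain}) is invariant under the cyclic shift $j\mapsto j+1$, which replaces $\gamma_1$ by $\gamma_1+2$. This is one of its known affine Weyl group symmetries \cite{Adler,NY}. By Theorem \ref{t:even}, any zero of $ab$ can serve as $\gamma_1$. Thus a nonresonant solution of (\ref{lin}), (\ref{q}) is transformed into a solution with any chosen $\alpha_i$ or $\beta_j$ increased by 2, up to the common shift restoring (\ref{ab}).

The open chain has no cyclic shift, and we use a reflection at its end instead. The operators (\ref{H1}) and (\ref{H3}) are characterized by the relations
\begin{equation}\label{bc}
 s=\mu r'+c,\qquad (k-1+2\mu)r+2cz=3\ell,
\end{equation}
where $k=1$, $c=\mu$ for (\ref{P2}), and $k=3$, $c=1$, $\mu=0$ for (\ref{KdV}). By the last part of the proof of Theorem \ref{t:third}, every skew-adjoint nonresonant intertwiner from $H$ to $H^\dagger$ satisfying (\ref{bc}) defines a solution of the vector system.

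Take a nonresonant solution and any zero $\gamma\ne0,c$ of $ab$. Put it first in a symmetric ordering of the zeros. As in (\ref{pal}), we get $L=\bar TL_1T$ with $T=(\pd-\ep f)^\ep$. For $\ep=-1$, the function $f$ is simply $v'_{-\gamma}/v_{-\gamma}$. Let $\nu=\mu$ for $\ep=1$ and $\nu=1-\mu$ for $\ep=-1$, and define
\begin{equation}\label{BT}
 \tilde f=-f\quad\text{if }\nu=0,\qquad
 \tilde f=f-\frac{2\ep(\gamma-c)}{r+f^2+f'/\nu}\quad\text{if }\nu=\tfrac12\text{ or }1.
\end{equation}

\begin{theorem}\label{t:BT}
Suppose that the zeros of $ab$ remain distinct when the pair $\pm\gamma$ is replaced by $\pm(2c-\gamma)$. Then replacing $f$ by $\tilde f$ in $L=\bar TL_1T$ gives a solution of the same system (\ref{P2}) or (\ref{KdV}) with these new zeros. The matrix $A$ changes only if $\ep=-1$. The function $(\bu,\bu)$, respectively $u$, increases by $(\tilde f-f)'$.
\end{theorem}

\begin{proof}
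Let $H_1$ be the result of the step $T$. Denote $\theta=\ep(\gamma-c)$ and $J=f^2-2\nu f'$. With $s=\mu r'+c$ and $r_1=r+3f'$, equations (\ref{step}) give
\begin{gather}
 f''+3ff'+f^3+rf+\nu r'=\theta,\label{ric}\\
 s_1=c+(\mu+\ep)r'_1+\tfrac32\ep J'.\notag
\end{gather}
By (\ref{ell}), the second condition (\ref{bc}) reads
\[
 (k-1+2\mu)r_1+2cz-3\ell_1+3\ep J=0.
\]
Put $\tilde r=r_1-3\tilde f'$ and $\tilde s=\mu\tilde r'+c$. It suffices to check that $\tilde f$ has the same $J$ as $f$, and that $\tilde f,\tilde r$ satisfy (\ref{ric}) with $-\theta$ in place of $\theta$. Indeed, $\tilde f$ then defines a step from $\widetilde H$ to the same $H_1$, with parameter $2c-\gamma$, and (\ref{bc}) is preserved. The new product is skew-adjoint, and it is nonresonant by Lemma \ref{l:fact}.

For $\nu=0$, we have $J=f^2$ and (\ref{ric}) reads $f''+f^3+r_1f=\theta$, so both claims are obvious.

For $\nu=\frac12$ or $1$, we have $2\nu+1/\nu=3$. Hence $Y=r_1+J$ equals $r+f^2+f'/\nu$, and (\ref{ric}) takes the form
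\[
 \nu Y'+fY=\theta.
\]
In particular, $Y\not\equiv0$. The function $h=\tilde f-f=-2\theta/Y$ satisfies $2\nu h'=2fh+h^2$. Therefore $J$ does not change, and neither does $Y$. Finally, $\nu Y'+\tilde fY=\theta-2\theta=-\theta$.

The last statement follows from $\tilde r-r=-3(\tilde f-f)'$.
\end{proof}

Applying the theorem to $-\gamma$ gives the pair $\pm(\gamma+2c)$. So each parameter can be shifted separately in either direction, by 1 for (\ref{P2}) with $\mu=\frac12$ and by 2 for the other two systems. The shifts can be iterated indefinitely if none of the numbers $\gamma_j$ and $\gamma_i\pm\gamma_j$, $i\ne j$, lies in $c\,{\mathbb Z}$.

\begin{example}
For system (\ref{C}) with $2\mu p=\Phi$, the choice $\gamma=\gamma_1$ leaves $f_2,\dots,f_n$ unchanged and gives
\[
 \tilde f_1=f_1+\frac{2(\gamma_1-\mu)}{z+3p-f^2_1-f'_1/\mu},\qquad \tilde\gamma_1=2\mu-\gamma_1.
\]
For $n=1$ this is the classical B\"acklund transformation of P$_2$.
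\end{example}

\section{The fully isotropic case and a Drinfeld--Sokolov system}\label{s:A0}

In this section $A=0$ and $q=(\bu',\bu')$. It was shown in \cite{AS} that $p$ and $q$ satisfy a closed system. For $\mu=\frac12$, it was identified there with a reduction of a Drinfeld--Sokolov system. For $\mu=1$ it reads
\begin{equation}\label{pq}
\begin{aligned}
 \Delta_1&:=p'''-3pp'-3q'-zp'-2p=0,\\
 \Delta_2&:=q'''-12pq'-6p'q-3p''-4zq'+2q=0,
\end{aligned}
\end{equation}
and no two-component integrable PDE was found for it.

The operator $L$ supplies one. For $A=0$, the product $LH$ is differential by (\ref{neg}), and for $\mu=1$
\begin{equation}\label{UV}
 LH=\pd^4+\pd U\pd+V,\qquad U=-5p-z,\qquad V=2q-4p''+6p^2+2zp.
\end{equation}
The operator ${\cal L}=(\pd^4+\pd U\pd+V)\pd$ is a Drinfeld--Sokolov Lax operator of type $A^{(2)}_4$ \cite{DS}. The flow ${\cal L}_t=[\pd^3+\frac35U\pd,{\cal L}]$ is
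\begin{equation}\label{DS}
\begin{aligned}
 U_t&=-2U_{xxx}-\tfrac65UU_x+3V_x,\\
 V_t&=V_{xxx}+\tfrac35(UV_x-U_xV-U_{xxxxx}-UU_{xxx}-U_xU_{xx}).
\end{aligned}
\end{equation}

\begin{proposition}
The invertible change (\ref{UV}) identifies system (\ref{pq}) with the reduction of (\ref{DS}) defined by
\[
 U(x,t)=\tau^2U(z),\qquad V(x,t)=\tau^4V(z),\qquad z=\tau x,\qquad \tau=(-6t/5)^{-1/3}.
\]
\end{proposition}

\begin{proof}
Since $\tau_t=\frac25\tau^4$, the reduction replaces $U_t$ and $V_t$ by $\frac25(zU'+2U)$ and $\frac25(zV'+4V)$. After the substitution (\ref{UV}), the differences between the right- and left-hand sides of (\ref{DS}) become
\[
 -2\Delta_1\qquad\text{and}\qquad -\Delta''_1+2(3p+z)\Delta_1-\Delta_2.
\]
They vanish if and only if $\Delta_1=\Delta_2=0$.
\end{proof}

\section{Conclusion}

The quasiperiodic dressing chain now has a vector form of Garnier type for both parities of the period. The self-similar reductions of the vector mKdV and KdV equations from \cite{AS} are dressing chains as well, and this gives their reduction of order, Hamiltonian form and B\"acklund transformations.

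Some cases are not covered. For systems (\ref{P2}) and (\ref{KdV}), the bijection was proved only for nonresonant solutions and matrices $A$ with simple eigenvalues. The scaling reduction of the Kulish--Sklyanin system leads to a $2\times2$ matrix operator $H$ and would need a matrix version of Lemma \ref{l:fact}. The Galilean reductions were not considered. It would also be interesting to apply the symmetric factorization to operators $H$ of higher odd order, which should give similar chains for the higher members of the vector P$_2$ hierarchies.

\end{document}
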